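\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{Calabi--Yau manifolds with a round nef cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{prob}[prop]{Problem}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
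\newcommand{\sAbar}{\overline{\mathcal{A}}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\maketitle

\begin{abstract}
In every even dimension $n\ge 4$ we construct a simply connected Calabi--Yau manifold with holonomy $SU(n)$ whose nef cone is round. It has Picard number $10$ and no birational contraction, and its automorphism group acts as an arithmetic lattice in $O(1,9)$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

By a \emph{strict Calabi--Yau $n$-fold} (strict C--Y $n$-fold) we mean a simply connected complex projective manifold $X$ of dimension $n\ge 3$ with $K_X=0$ and $H^0(X,\Omega_X^p)=0$ for $0<p<n$. Together with complex tori and irreducible symplectic manifolds, these are the factors of the Beauville--Bogomolov decomposition (\cite{Be1}). We say that the nef cone $\sAbar(X)$ is \emph{round} if $\rho(X)\ge3$ and $\sAbar(X)$ is the closure of a component of $\{q>0\}$ for a quadratic form $q$ of signature $(1,\rho(X)-1)$.

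Round nef cones are common for tori and symplectic manifolds. For instance, the cone of curves of a K3 surface with $\rho\ge3$ is either round or the closure of the cone spanned by $-2$-curves, and both cases occur (\cite{Kov}). What is known about strict C--Y manifolds points the other way. P. M. H. Wilson showed that a C--Y 3-fold of large Picard number has a birational contraction, and $\rho>13$ is enough (\cite{W}, \cite{HW}). Moreover the examples with infinite automorphism group known to me, such as those of \cite{Bor}, \cite{GM}, \cite{CO} and \cite{GLW}, all have birational contractions. This raises the following problem.

\begin{prob}\label{problem}
\begin{enumerate}
\item Is there a strict C--Y manifold with a round nef cone?
\item Is there one with infinite automorphism group but without birational contractions?
\item Is there one with $\rho\ge3$ which satisfies a \emph{Fujiki relation} $x^{n}=c\,q(x)^{n/2}$ on $H^2$, as irreducible symplectic manifolds do?
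\end{enumerate}
\end{prob}

\noindent
The Fujiki relation enters the theory of C--Y manifolds through the work of K. Oguiso \cite{Og} and of V. Lazi\'c and Th. Peternell \cite{LP}. For $\rho=2$ it is the one case in which the finiteness of $\Aut X$ is not known. (For $\rho=2$ the relation alone is easy to realize, by a double cover of $\PP^m\times\PP^m$.) To my knowledge all three questions have been open. The purpose of this article is to answer them at once, in every dimension in which a Fujiki relation makes sense.

\begin{thm}\label{main 0}(= Theorem \ref{main} + Corollary \ref{contractions}.)
For every $m\ge2$ there is a strict C--Y $2m$-fold $X$ with $\rho(X)=10$, and a rational quadratic form $q$ of signature $(1,9)$ on $N^1(X)$, such that:
\begin{enumerate}
\item $x^{2m}=c\,q(x)^m$ for a constant $c>0$ and all $x\in N^1(X)$;
\item the nef cone and the pseudo-effective cone of $X$ are both equal to the closure of a component of $\{q>0\}$;
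\item the image of $\Aut X$ has finite index in $O(\NS(X),q)$;
\item $X$ has no birational contraction and no other minimal model, and it has infinitely many fibrations.
\end{enumerate}
\end{thm}

The closest earlier examples are due to Oguiso and S. Schr\"oer \cite{OS}, who showed that the universal cover of the Hilbert scheme of $m$ points on an Enriques surface is a strict C--Y $2m$-fold. The automorphisms of the surface act on it (cf.\ \cite{CO}). However, it carries the Hilbert--Chow contraction, and the exceptional divisor gives an additional class in $H^2$.

In Section \ref{topology} we get rid of this class. We take a real K3 surface $S$ without real points and let $F$ be the set of real points of the Hilbert scheme $S^{[2m]}$. Locally $F$ looks like a Hilbert scheme of $m$ points, but the transition maps involve complex conjugation. The exceptional locus becomes non-orientable, and we obtain:

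\begin{prop}(= Propositions \ref{pi1} and \ref{H2}.)
The manifold $F$ has a simply connected double cover $X$, and $H^2(X,\Q)$ is the part of $H^2(S,\Q)$ fixed by complex conjugation.
\end{prop}

\noindent
The loss of exceptional classes through monodromy is familiar from the desingularization of C--Y orbifolds (\cite{Jo}).

So far $X$ is only a differentiable manifold. In Section \ref{rotation} we give it a complex structure by a hyperk\"ahler rotation of $S^{[2m]}$. Exchanging real structures and holomorphic involutions in this way is a classical device for K3 surfaces (\cite{Hi}, \cite{DIK}). See \cite{FJM} for the higher dimensional case and \cite{CCC} for the lattice theory of the resulting involutions. Automorphisms then come from the Torelli theorem, as they do for a general Enriques surface (\cite{BP}).

In Section \ref{CY} we use these automorphisms to prove $K_X=0$, and we complete the proof of Theorem \ref{main 0}. In Section \ref{deformations} we show that the round cone persists under all small deformations, and we compute the Hodge numbers for $m=2$. Our construction does not decide the case $\rho=2$ mentioned above (see Problem \ref{rho two}).

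\paragraph{Notation and Convention}

\begin{enumerate}
\item Varieties are defined over $\C$. We put $N^1(X)=\NS(X)\otimes\R$. A \emph{birational contraction} is a birational morphism onto a normal projective variety which is not an isomorphism.

\item $S$ is the Fermat quartic $x_0^4+x_1^4+x_2^4+x_3^4=0$ in $\PP^3$, and $\tau\colon S\to S$ is complex conjugation. The involution $\tau$ preserves the orientation and has no fixed point. We put $Y=S/\tau$.

\item $T\subset H^2(S,\Z)$ is the sublattice fixed by $\tau^*$, and $q(t)=(t,t)$ is the intersection form.

\item We fix $m\ge2$ and put $M=S^{[2m]}$. The antiholomorphic involution of $M$ induced by $\tau$ is again written $\tau$. Its fixed locus $F$ is a compact manifold of real dimension $4m$.

\item The natural map $\mu\colon H^2(S,\Q)\to H^2(M,\Q)$ is defined as follows. The class $\sum_i\pr_i^*t$ on $S^{2m}$ descends to $\Sym^{2m}S$, and $\mu(t)$ is its pull back by the Hilbert--Chow morphism.
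\end{enumerate}

\section{The real locus of the Hilbert scheme}\label{topology}

The group $\widetilde W=\langle\tau\rangle^m\rtimes\mathfrak S_m$ acts on $S^m$, preserving the orientation, with quotient $\Sym^mY$. Let $W\subset\widetilde W$ be the subgroup of elements in which $\tau$ occurs an even number of times. It has index $2$ and order $2^{m-1}m!$. It is the Weyl group of type $D_m$, and it is generated by the $\widetilde W$-conjugates of the transposition $(12)$.

\begin{lem}\label{cover}
The map $S^m/W\to\Sym^mY$ is an unramified double covering.
\end{lem}

\begin{proof}
Suppose that $w\in\widetilde W$ fixes a point of $S^m$. Since $\tau$ has no fixed point, $\tau$ occurs an even number of times along each cycle of the permutation underlying $w$. Hence $w\in W$, and $\widetilde W/W$ acts freely on $S^m/W$.
\end{proof}

The map $(x_1,\dots,x_m)\mapsto\sum(x_i+\tau x_i)$ induces a homeomorphism of $\Sym^mY$ onto the set of $\tau$-invariant cycles in $\Sym^{2m}S$. So the Hilbert--Chow morphism restricts to a continuous map $h\colon F\to\Sym^mY$.

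\begin{defn}\label{def X}
We put $X=F\times_{\Sym^mY}(S^m/W)$. By Lemma \ref{cover} it is an unramified double cover of $F$. We write $\iota$ for the covering involution and $p\colon X\to S^m/W$ for the second projection.
\end{defn}

We shall use the following charts. Let $B\subset S$ be an open set with $B\cap\tau B=\emptyset$, and let $B^{[m]}\subset S^{[m]}$ be the open set of subschemes supported in $B$. Then
\begin{equation}\label{chart}
B^{[m]}\longrightarrow F,\qquad \eta\longmapsto\eta\sqcup\tau\eta
\end{equation}
is a diffeomorphism onto the open set of those $\xi\in F$ which are supported in $B\cup\tau B$. These open sets cover $F$, because $\tau$ acts freely on $S$.

Write $F=F_0\sqcup D\sqcup Z$, where $F_0$ and $D$ consist of the points $\xi$ for which the multiplicities of $h(\xi)$ are $(1,\dots,1)$ and $(2,1,\dots,1)$ respectively. Let $X=X_0\sqcup D_X\sqcup Z_X$ be the induced decomposition. In the charts (\ref{chart}), $D\cup Z$ is the Hilbert--Chow divisor, $D$ is a smooth open part of it, and $Z$ is a closed analytic subset of complex codimension at least $2$ (\cite{Ia}). Thus $D_X$ is a manifold of real dimension $4m-2$, and $Z_X$ is closed of real dimension at most $4m-4$.

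Let $U\subset S^m$ be the set of $m$-tuples whose images in $Y$ are distinct. The group $\widetilde W$ acts freely on $U$. The map $p$ identifies $X_0=p^{-1}(U/W)$ with $U/W$. The complement of $U$ is the union of the submanifolds $\{x_i=x_j\}$ and $\{x_i=\tau x_j\}$, $i\ne j$, which have real codimension $4$. Therefore $U$ is connected, and
\begin{equation}\label{U}
\pi_1(U)=1,\qquad H^2(U,\Q)=H^2(S^m,\Q)=\bigoplus_{i=1}^m\pr_i^*H^2(S,\Q).
\end{equation}

\begin{prop}\label{pi1}
$X$ is connected and simply connected.
\end{prop}

\begin{proof}
The complement of $X_0$ has real codimension $2$. Hence $X$ is connected and the map $W=\pi_1(X_0)\to\pi_1(X)$ is surjective. Let $N$ be its kernel. The involution $\iota$ acts on $X_0=U/W$ as the nontrivial element of $\widetilde W/W$, so $N$ is normal in $\widetilde W$. It is therefore enough to show $(12)\in N$.

Choose points $x,x_3,\dots,x_m\in S$ with distinct images in $Y$, and holomorphic coordinates $(z_1,z_2)$ centered at $x$. For $s\in\C$ with $|s|\le\epsilon$, let $\eta_s$ be the union of $x_3,\dots,x_m$ and the subscheme $\{z_1^2=s,\ z_2=0\}$. By (\ref{chart}) this is a disc in $F$, and it lifts to $X$. Its boundary is a loop in $X_0$ along which the two points $(\pm\sqrt s,0)$ are exchanged. This loop represents a $\widetilde W$-conjugate of $(12)$, which therefore lies in $N$.
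\end{proof}

The next lemma is where $X$ differs from the manifolds of \cite{OS}.

\begin{lem}\label{nonorientable}
No connected component of $D_X$ is orientable.
\end{lem}

\begin{proof}
Let $\PP(T_S)$ be the complex 3-fold of pairs $(x,\ell)$, where $\ell$ is a complex line in the tangent space of $S$ at $x$. Let $P\subset\PP(T_S)\times S^{m-2}$ be the connected open set of points $(x,\ell,x_3,\dots,x_m)$ such that $x,x_3,\dots,x_m$ have distinct images in $Y$. Such a point defines a subscheme $\eta$ of length $m$, whose double point is given by $(x,\ell)$. Put
\[
\phi(x,\ell,x_3,\dots,x_m)=\bigl(\eta\sqcup\tau\eta,\ [x,x,x_3,\dots,x_m]\bigr)\in X.
\]
By (\ref{chart}), $\phi\colon P\to D_X$ is a local diffeomorphism. The composite $P\to D$ is surjective, so $D_X=\phi(P)\cup\iota\phi(P)$.

Consider the involution
\[
\sigma(x,\ell,x_3,\dots,x_m)=(\tau x,\,d\tau(\ell),\,x_3,\dots,x_m)
\]
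of $P$. It does not change $\eta\sqcup\tau\eta$. It does not change the second component of $\phi$ either, because $(\tau,\tau,1,\dots,1)\in W$. Thus $\phi\circ\sigma=\phi$. On the other hand $\sigma$ is the product of an antiholomorphic map in complex dimension $3$ and an identity map, so it reverses the orientation of $P$. An orientation of $\phi(P)$ would pull back to a $\sigma$-invariant orientation of $P$, so $\phi(P)$ is not orientable. Every component of $D_X$ contains $\phi(P)$ or $\iota\phi(P)$ as an open subset, and the lemma follows.
\end{proof}

Let $r\colon T_\Q\to H^2(X,\Q)$ be the composite of $\mu$ with the pull back by $X\to F\subset M$.

\begin{prop}\label{H2}
The map $r$ is an isomorphism. For one of the two orientations of $X$ we have
\[
\int_X r(t)^{2m}=\frac{2\,(2m)!}{m!}\,q(t)^m\qquad\text{for all } t\in T_\Q.
\]
\end{prop}

\begin{proof}
All coefficients are rational. Put $E=D_X\cup Z_X$. In the exact sequence of Borel--Moore homology
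\[
H_{4m-2}(Z_X)\to H_{4m-2}(E)\to H^{BM}_{4m-2}(D_X),
\]
the first term vanishes for dimension reasons and the last one by Lemma \ref{nonorientable}. The manifold $X$ is orientable by Proposition \ref{pi1}, so duality gives $H^2(X,X_0)\cong H_{4m-2}(E)=0$. Hence the restriction
\[
H^2(X)\longrightarrow H^2(X_0)=H^2(U)^W
\]
is injective. As $W$ contains $\mathfrak S_m$ and $(\tau,\tau,1,\dots,1)$, it follows from (\ref{U}) that
\[
H^2(U)^W=\Bigl\{\sum_i\pr_i^*t\Bigm| t\in T_\Q\Bigr\}.
\]
By the definition of $\mu$ we have $r(t)=p^*\bar t$, where $\bar t\in H^2(S^m/W)$ pulls back to
\[
\sum_i\pr_i^*(t+\tau^*t)=2\sum_i\pr_i^*t
\]
on $S^m$. So the composite $T_\Q\to H^2(X)\to H^2(U)^W$ is bijective, and $r$ is an isomorphism.

The space $S^m/W$ is an oriented rational homology manifold, and $p$ is a homeomorphism over its open subset $U/W$. Hence $p$ has degree $1$ for a suitable orientation of $X$, and then
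\[
\int_Xr(t)^{2m}=\frac1{|W|}\int_{S^m}\Bigl(2\sum_i\pr_i^*t\Bigr)^{2m}
=\frac{2^{2m}}{2^{m-1}m!}\cdot\frac{(2m)!}{2^m}\,q(t)^m .\qedhere
\]
\end{proof}

\section{A complex structure on the real locus}\label{rotation}

We need the following results on irreducible symplectic manifolds $V$ which are deformation equivalent to $S^{[k]}$, $k\ge2$. The lattice $H^2(V,\Z)$ carries the Beauville--Bogomolov form $(\ ,\ )$, of signature $(3,20)$.

\paragraph{Fact}

\begin{enumerate}
\item There is an orthogonal decomposition $H^2(S^{[k]},\Z)=\mu(H^2(S,\Z))\oplus\Z\delta$. Here $\mu$ is an isometry onto its image and $2\delta$ is the class of the Hilbert--Chow divisor (\cite{Be1}).

\item An isometry of $H^2(V,\Z)$ which preserves the orientation of the positive definite $3$-spaces and acts trivially on the discriminant group is a monodromy operator (\cite{Ma}, Section 9.1).

\item A monodromy operator which preserves the Hodge structure and takes some K\"ahler class to a K\"ahler class is induced by an automorphism of $V$ (\cite{Ve}; \cite{Ma}, Theorem 1.3). The group $\Aut V$ acts faithfully on $H^2(V,\Z)$ (\cite{Be2}, Proposition 10; \cite{HT}, Theorem 2.1).

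\item Let $V$ be projective with an ample class $H$. The lattice $H^2(V,\Z)$ is the orthogonal complement of a primitive vector $v$, $(v,v)=2k-2$, in Markman's unimodular lattice $\widetilde\Lambda$ of rank $24$. Put $\widetilde\Lambda_{\rm alg}=\widetilde\Lambda\cap(\NS(V)_\Q\oplus\Q v)$, and identify $N_1(V)$ with $N^1(V)$ by the form. Then the closed cone of curves of $V$ is generated by the closed positive cone and the orthogonal projections to $v^\perp$ of the vectors
\[
a\in\widetilde\Lambda_{\rm alg}\quad\text{with}\quad (a,a)\ge-2,\quad |(a,v)|\le (v,v)/2,\quad (a,H)>0
\]
(\cite{BHT}, Theorem 1).

\item A nef line bundle $L$ on $V$ with $(L,L)=0$ is semiample (\cite{Mat}).
\end{enumerate}

We recall the rotation, with its short proof.

\begin{lem}\label{rotate}
Let $(V,I)$ be an irreducible symplectic manifold with an antiholomorphic involution $\tau$, and let $\kappa$ be a K\"ahler class with $\tau^*\kappa=-\kappa$. Choose the holomorphic symplectic form $\Omega$ so that $\tau^*\Omega=\overline\Omega$. Then the twistor family of $\kappa$ contains a complex structure $J$ such that $\tau$ is $J$-holomorphic, $[\operatorname{Re}\Omega]$ is a K\"ahler class for $J$, and
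\[
H^{1,1}((V,J),\R)=\kappa^\perp\cap[\operatorname{Im}\Omega]^\perp .
\]
\end{lem}

\begin{proof}
The choice of $\Omega$ is possible because $\Omega\mapsto\overline{\tau^*\Omega}$ is an antilinear involution of the line $H^{2,0}(V)$. Let $\omega_I$ be the Ricci-flat K\"ahler form in $\kappa$. Then $-\tau^*\omega_I$ is another one, so $\tau^*\omega_I=-\omega_I$ by uniqueness, and $\tau$ is an isometry. The metric is hyperk\"ahler. After multiplying $\Omega$ by a positive real number, we have $\Omega=\omega_J+\sqrt{-1}\,\omega_K$ for a hyperk\"ahler triple $(I,J,K)$. Since $\tau$ preserves the metric and $\omega_J$, it preserves $J$. The last assertion holds because $\omega_K+\sqrt{-1}\,\omega_I$ is the holomorphic symplectic form of $(V,J)$.
\end{proof}

Classes $\kappa$ as in the lemma always exist: if $\kappa_0$ is K\"ahler, then so is $\kappa_0-\tau^*\kappa_0$. Applied to $S$, the lemma turns $\tau$ into a holomorphic involution of a K3 surface without fixed points, that is, an Enriques involution. So $T$ is the even unimodular lattice of signature $(1,9)$ with its form multiplied by $2$ (\cite{BHPV}, VIII.19). In particular
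\begin{equation}\label{four}
q(t)\in4\Z\qquad\text{for all }t\in T.
\end{equation}

Now put $\Lambda=H^2(M,\Z)$ and regard $H^2(S,\Z)$ as a sublattice by $\mu$. The map $\mu$ commutes with $\tau^*$. We have $\tau^*\delta=-\delta$, since $\tau$ is antiholomorphic and preserves the Hilbert--Chow divisor. By Fact (i), $\tau^*$ is an isometry of $\Lambda$ whose invariant lattice is $T$. We denote its anti-invariant lattice by $\Lambda^-=T^\perp$.

\begin{lem}\label{NS}
For a suitable $\kappa$, the manifold $M_J=(M,J)$ of Lemma \ref{rotate} is projective and $\NS(M_J)=T$.
\end{lem}

\begin{proof}
The class $[\operatorname{Re}\Omega]$ lies in $T_\R$, and $[\operatorname{Im}\Omega]$ is a vector of positive square in $\Lambda^-_\R$. So the anti-invariant part of $H^{1,1}(M,\R)$ is
\[
R=\Lambda^-_\R\cap[\operatorname{Im}\Omega]^\perp,
\]
and the form is nondegenerate on $R$. The anti-invariant K\"ahler classes form a nonempty open subset of $R$. We choose $\kappa$ in it, orthogonal to none of the countably many nonzero vectors of $\Lambda^-\cap R$.

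By Lemma \ref{rotate} we then have $T\subset\NS(M_J)$ and $\Lambda^-\cap\NS(M_J)=0$. If $x\in\NS(M_J)$, then $x-\tau^*x$ lies in this intersection, so $x\in T$. Finally $T_\R$ consists of $(1,1)$-classes and contains the K\"ahler class $[\operatorname{Re}\Omega]$. Hence it contains a rational K\"ahler class.
\end{proof}

We fix such a $\kappa$ from now on. The manifold $M_J$ is a deformation of $M$ along the twistor family, so Facts (ii)--(v) apply to it. Let $\cC\subset T_\R$ be the component of $\{q>0\}$ which contains its ample classes.

\begin{prop}\label{ample}
The ample cone of $M_J$ is $\cC$.
\end{prop}

\begin{proof}
We use Fact (iv). The sublattice $H^2(S,\Z)\subset\Lambda\subset\widetilde\Lambda$ is unimodular, so it is an orthogonal direct summand of $\widetilde\Lambda$. It contains $T$ as a primitive sublattice, and $v$ is a primitive vector of the complementary summand. Therefore $\widetilde\Lambda_{\rm alg}=T\oplus\Z v$.

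Let $a=t+jv$ be a vector as in Fact (iv). The inequality $|(a,v)|\le(v,v)/2$ gives $j=0$. Then $q(t)\ge-2$, and so $q(t)\ge0$ by (\ref{four}). As $(t,H)>0$, we get $t\in\overline\cC$. Thus the cone of curves is $\overline\cC$. This cone is self-dual, and we conclude by Kleiman's criterion.
\end{proof}

Let $\Gamma\subset O(T)$ be the group of isometries which preserve $\cC$ and act trivially on $T^*/T$. It has finite index in $O(T)$, so it is an arithmetic lattice in $O(T_\R)\cong O(1,9)$.

\begin{prop}\label{aut}
For each $g\in\Gamma$ there is an automorphism $f_g$ of $M_J$ which commutes with $\tau$ and satisfies $f_g^*|_T=g$.
\end{prop}

\begin{proof}
Let $\tilde g$ be the isometry of $\Lambda_\Q$ which is $g$ on $T$ and the identity on $\Lambda^-$. For $x\in\Lambda^*$, the orthogonal projection $x_T$ of $x$ to $T_\Q$ lies in $T^*$. Hence
\[
\tilde gx-x=gx_T-x_T\in T .
\]
So $\tilde g$ preserves $\Lambda$ and acts trivially on $\Lambda^*/\Lambda$. It fixes $\kappa$ and $[\operatorname{Im}\Omega]$, and it preserves $\cC$. Consequently it preserves the orientation of the positive definite $3$-spaces, the Hodge structure of $M_J$ and, by Proposition \ref{ample}, the ample cone. Facts (ii) and (iii) give $f_g\in\Aut M_J$ with $f_g^*=\tilde g$. The isometry $\tilde g$ commutes with $\tau^*$, and $\tau\in\Aut M_J$. By faithfulness, $f_g$ commutes with $\tau$.
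\end{proof}

\section{Strict C--Y manifolds with a round nef cone}\label{CY}

The manifold $F$ is the fixed locus of a holomorphic involution of the projective manifold $M_J$. So $F$ is a projective manifold of complex dimension $2m$, and so is its unramified double cover $X$. We always give $X$ this complex structure. Note that we do not claim that the charts (\ref{chart}) are holomorphic for it. We identify $H^2(X,\Q)$ with $T_\Q$ by Proposition \ref{H2}.

\begin{thm}\label{main}
$X$ is a strict C--Y $2m$-fold with $N^1(X)=T_\R$. Moreover the following hold.
\begin{enumerate}
\item $x^{2m}=c\,q(x)^m$ for all $x\in N^1(X)$, where $c=2\,(2m)!/m!$.
\item The nef cone and the pseudo-effective cone of $X$ are both equal to $\overline\cC$.
\item $\Aut X$ preserves $q$, and its image has finite index in $O(\NS(X),q)$.
\end{enumerate}
\end{thm}

\begin{proof}
Every class of $T$ comes from a line bundle on $M_J$. Hence $N^1(X)=T_\R=H^2(X,\R)$ and $h^{2,0}(X)=0$. The morphism $X\to M_J$ is finite, so $\cC$ consists of ample classes on $X$ by Proposition \ref{ample}. In particular the orientation in Proposition \ref{H2} is the complex one, which proves (i).

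Next we show $K_X=0$. For $g\in\Gamma$, the automorphism $f_g$ of Proposition \ref{aut} preserves $F$. It lifts to $X$, which is the universal cover of $F$ by Proposition \ref{pi1}. The lift acts on $H^2(X,\Q)=T_\Q$ as $g$. Thus $c_1(X)\in T_\Q$ is fixed by $\Gamma$. By the Borel density theorem, a lattice in $O(1,9)$ fixes no nonzero vector, so $c_1(X)=0$ in $H^2(X,\Q)$. Since $X$ is simply connected, $\Pic X$ embeds in $H^2(X,\Q)$. Hence $K_X$ is trivial.

By the decomposition theorem (\cite{Be1}), $X$ is a product of strict C--Y manifolds and irreducible symplectic manifolds. The latter do not occur, because $h^{2,0}(X)=0$. Suppose that $X=X_1\times X_2$ with both factors of positive dimension. Then $N^1(X)=N^1(X_1)\oplus N^1(X_2)$, and the polynomial $x^{2m}$ has a nonconstant factor which depends only on the first summand. The form $q$ is nondegenerate of rank $10$, hence irreducible. By (i) that factor is a constant multiple of a power of $q$. So $q$ depends only on the first summand, which contradicts nondegeneracy. Therefore $X$ is a strict C--Y manifold.

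(ii) The ample cone is convex and contains $\cC$. By (i) it does not meet the boundary of $\cC$, so it equals $\cC$. Let $x$ be pseudo-effective and $H\in\cC$. Differentiating (i), we get
\[
0\le x\cdot H^{2m-1}=c\,q(H)^{m-1}(x,H).
\]
Since $\overline\cC$ is self-dual, $x\in\overline\cC$. The opposite inclusion is clear.

(iii) An automorphism of $X$ preserves $q^m$ and $\cC$, hence $q$. The image of $\Aut X$ contains $\Gamma$, and the lattices $T$ and $\NS(X)$ are commensurable. So the image has finite index in $O(\NS(X),q)$.
\end{proof}

\begin{cor}\label{contractions}
\begin{enumerate}
\item $X$ has no birational contraction.
\item Every birational map from $X$ to a projective minimal model is an isomorphism. In particular $\Bir X=\Aut X$.
\item Every nef line bundle on $X$ is semiample, and $X$ has infinitely many fibrations over bases of dimension $m$.
\item The Cone Conjecture of \cite{Mo} holds for $X$: the action of $\Aut X$ on the cone spanned by the nef effective divisors has a rational polyhedral fundamental domain.
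\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main}(ii), every big divisor on $X$ is ample.

(i) The pull back of an ample divisor by a birational morphism is big, hence ample. So the morphism is finite, and it is an isomorphism if the target is normal.

(ii) A birational map $X\dashrightarrow X'$ of minimal models is an isomorphism in codimension one. The strict transform of an ample divisor on $X'$ is big, hence ample. The two divisors have the same section ring, so the map is an isomorphism.

(iii) A positive multiple of a nef line bundle on $X$ is the pull back of a line bundle $L$ on $M_J$ whose class lies in $\overline\cC$. By Proposition \ref{ample} and Fact (v), $L$ is semiample. The lattice $T$ is isotropic of rank $10$, so the boundary of $\cC$ contains infinitely many rational rays. If $x$ spans one of them and $H\in\cC$, then
\[
(x+sH)^{2m}=c\,\bigl(2s(x,H)+s^2q(H)\bigr)^m
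\]
vanishes to order exactly $m$ at $s=0$. So $x$ has numerical dimension $m$, and it defines a fibration over an $m$-dimensional base. The pull back of any ample class on that base has $q=0$. Hence these pull backs form a convex subcone of the boundary of $\cC$, which can only be the ray of $x$. Thus different rays give different fibrations.

(iv) By (iii), the cone in question is the convex hull of the rational points of $\overline\cC$. The assertion follows from Theorem \ref{main}(iii) and the reduction theory of arithmetic groups acting on self-dual homogeneous cones (\cite{AMRT}, Chapter II; \cite{Lo}).
\end{proof}

\section{Deformations and the four dimensional case}\label{deformations}

The round cone is not a special feature of the complex structure chosen in Section \ref{rotation}.

\begin{prop}\label{small}
Every sufficiently small deformation $X_b$ of $X$ is a strict C--Y manifold which satisfies (i), (ii) and (iii) of Theorem \ref{main}.
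\end{prop}

\begin{proof}
Let $\mathcal X\to(\mathcal B,0)$ be the Kuranishi family. It is universal, because $H^0(X,T_X)=H^0(X,\Omega_X^{2m-1})=0$. The fundamental group, the first Chern class, the Hodge numbers and the cohomology ring are constant in it. So the fibers near $X$ are strict C--Y manifolds with $N^1(X_b)=T_\R$, and they satisfy (i).

Put
\[
H_0=\bigl\{\alpha\in H^{2m}(X,\Q)\bigm|\alpha\cup x=0\text{ for all }x\in H^2(X,\Q)\bigr\}.
\]
On each fiber this is a Hodge substructure of the primitive cohomology, so it is polarized by the cup product. Its complexification contains $H^{2m,0}(X_b)$. The group $\Aut X$ preserves a lattice in $H_0$, the Hodge decomposition and the polarization. Hence it acts on $H_0$ through a finite group. Let $A\subset\Aut X$ be the kernel.

By universality, each $f\in A$ extends to an automorphism of the germ of the family. The induced automorphism of $(\mathcal B,0)$ preserves the period map
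\[
b\longmapsto H^{2m,0}(X_b)\in\PP(H_0\otimes\C).
\]
This map is an embedding near $0$ by the local Torelli theorem. So $f$ acts trivially on $\mathcal B$ and extends to all nearby fibers.

The image $\Gamma'$ of $A$ in $O(T_\R)$ is an arithmetic lattice, so it is finitely generated. Fix a rational class $H\in\cC$. For all $b$ in one neighborhood of $0$, the class $H$ is ample on $X_b$ and every element of $\Gamma'$ is induced by an automorphism of $X_b$. The limit set of a lattice in $O(1,9)$ is the whole sphere at infinity. So the closed convex cone spanned by $\Gamma'H$ is $\overline\cC$, and $\cC$ consists of ample classes on $X_b$. Now (ii) and (iii) follow as in the proof of Theorem \ref{main}.
\end{proof}

\begin{ex}
Let $m=2$. Then $Z_X$ is empty, and $U$ is the complement in $S^2$ of the diagonal and the graph of $\tau$, which are disjoint. Accordingly $D_X$ consists of two copies of $\PP(T_S)/\sigma$. The Euler number is
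\[
e(X)=\frac{24^2-2\cdot24}{4}+2\cdot\frac{48}2=180 .
\]
The classes of the diagonal and of the graph of $\tau$ are linearly independent, and $H^3(S^2,\Q)=0$. So $H^3(U,\Q)=0$. Also $H_5(D_X,\Q)=0$, because $\PP(T_S)$ has no odd homology. The exact sequence
\[
H_5(D_X,\Q)\to H^3(X,\Q)\to H^3(U,\Q)^W
\]
gives $b_3(X)=0$. For a strict C--Y 4-fold, the Riemann--Roch theorem gives $e=6(8+h^{1,1}+h^{3,1}-h^{2,1})$. Hence
\[
h^{1,1}=10,\qquad h^{2,1}=0,\qquad h^{3,1}=12,\qquad h^{2,2}=132 .
\]
As deformations of C--Y manifolds are unobstructed, Proposition \ref{small} yields a $12$-dimensional family of strict C--Y 4-folds with a round nef cone.
\end{ex}

All our examples have Picard number $10$, and their form $q$ represents zero over $\Q$. I do not know the answer to the following.

\begin{prob}\label{rho two}
Is there a strict C--Y manifold with $\rho\ge2$ whose nef cone is the closed positive cone of a rational quadratic form which does not represent zero? By \cite{Og} and \cite{LP}, a strict C--Y manifold with $\rho=2$ and infinite automorphism group would be such a manifold.
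\end{prob}

\begin{thebibliography}{99}

\bibitem{AMRT} A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BP} W. Barth, C. Peters, Automorphisms of Enriques surfaces, Invent. Math. 73 (1983).

\bibitem{BHT} A. Bayer, B. Hassett, Y. Tschinkel, Mori cones of holomorphic symplectic varieties of K3 type, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem{Be1} A. Beauville, Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle, J. Differential Geom. 18 (1983).

\bibitem{Be2} A. Beauville, Some remarks on K\"ahler manifolds with $c_1=0$, in \emph{Classification of algebraic and analytic manifolds}, Progr. Math. 39, Birkh\"auser, 1983.

\bibitem{Bor} C. Borcea, On desingularized Horrocks--Mumford quintics, J. Reine Angew. Math. 421 (1991).

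\bibitem{CCC} C. Camere, Al. Cattaneo, An. Cattaneo, Non-symplectic involutions on manifolds of $K3^{[n]}$-type, Nagoya Math. J. 243 (2021).

\bibitem{CO} S. Cantat, K. Oguiso, Birational automorphism groups and the movable cone theorem for Calabi--Yau manifolds of Wehler type via universal Coxeter groups, Amer. J. Math. 137 (2015).

\bibitem{DIK} A. Degtyarev, I. Itenberg, V. Kharlamov, \emph{Real Enriques surfaces}, Lecture Notes in Math. 1746, Springer, 2000.

\bibitem{FJM} E. Franco, M. Jardim, G. Menet, Brane involutions on irreducible holomorphic symplectic manifolds, Kyoto J. Math. 59 (2019).

\bibitem{GLW} C. Gachet, H.-Y. Lin, L. Wang, Nef cones of fiber products and an application to the cone conjecture, Forum Math. Sigma 12 (2024).

\bibitem{GM} A. Grassi, D. Morrison, Automorphisms and the K\"ahler cone of certain Calabi--Yau manifolds, Duke Math. J. 71 (1993).

\bibitem{HT} B. Hassett, Y. Tschinkel, Hodge theory and Lagrangian planes on generalized Kummer fourfolds, Mosc. Math. J. 13 (2013).

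\bibitem{HW} D. R. Heath-Brown, P. M. H. Wilson, Calabi--Yau threefolds with $\rho>13$, Math. Ann. 294 (1992).

\bibitem{Hi} N. Hitchin, Compact four-dimensional Einstein manifolds, J. Differential Geom. 9 (1974).

\bibitem{Ia} A. Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. 188, 1977.

\bibitem{Jo} D. Joyce, On the topology of desingularizations of Calabi--Yau orbifolds, preprint, 1998.

\bibitem{Kov} S. Kov\'acs, The cone of curves of a K3 surface, Math. Ann. 300 (1994).

\bibitem{LP} V. Lazi\'c, Th. Peternell, On the cone conjecture for Calabi--Yau manifolds with Picard number two, Math. Res. Lett. 20 (2013).

\bibitem{Lo} E. Looijenga, Discrete automorphism groups of convex cones of finite type, Compos. Math. 150 (2014).

\bibitem{Ma} E. Markman, A survey of Torelli and monodromy results for holomorphic-symplectic varieties, in \emph{Complex and differential geometry}, Springer Proc. Math. 8, 2011.

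\bibitem{Mat} D. Matsushita, On isotropic divisors on irreducible symplectic manifolds, in \emph{Higher dimensional algebraic geometry}, Adv. Stud. Pure Math. 74, 2017.

\bibitem{Mo} D. Morrison, Compactifications of moduli spaces inspired by mirror symmetry, Ast\'erisque 218 (1993).

\bibitem{Og} K. Oguiso, Automorphism groups of Calabi--Yau manifolds of Picard number 2, J. Algebraic Geom. 23 (2014).

\bibitem{OS} K. Oguiso, S. Schr\"oer, Enriques manifolds, J. Reine Angew. Math. 661 (2011).

\bibitem{Ve} M. Verbitsky, Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds, Duke Math. J. 162 (2013).

\bibitem{W} P. M. H. Wilson, Calabi--Yau manifolds with large Picard number, Invent. Math. 98 (1989).

\end{thebibliography}

\end{document}
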